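\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[ruled,section]{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=green!45!black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\otilde}{\widetilde O}
\newcommand{\thetatilde}{\widetilde\Theta}
\newcommand{\defeq}{\stackrel{\mathrm{{\scriptscriptstyle def}}}{=}}
\DeclareMathOperator{\poly}{poly}

\title{Vertex Bonuses and Suffix Rebuilds:\\
A Short Proof of the $O(\varepsilon^{-1})$-Aspect-Ratio Reduction\\
for Dynamic Weighted Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

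\begin{document}
\maketitle

\begin{abstract}
Chen (2026) showed that dynamic $(1-\eps)$-approximate maximum weight
matching in general graphs reduces from polynomial aspect ratio to aspect
ratio $O(\eps^{-1})$, whether one maintains a matching or only an estimate
of the optimum weight. We give a short, self-contained proof of both
versions.

The proof has two steps. First, removing all edges lighter than $t$ changes
the marginal value of any vertex by at most $t$. This is a one-paragraph
induction, and it implies both of Chen's composition lemmas. Second, a
single rebuilding rule makes matching composition dynamic. The rule replaces
the three dynamic subroutines that the original proof imports from
Bernstein--Chen--Dudeja--Langley--Sidford--Tu (SODA 2025), along with the
recourse analysis built on them. It also lowers the additive update
overhead from $\otilde(\eps^{-3})$ to $\otilde(\eps^{-2})$.
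\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Let $G=(V,E,w)$ be a graph on $n$ vertices with positive edge weights, and
write $\mu_w(G)$ for the weight of a \emph{maximum-weight matching} (MWM)
of $G$. A matching of weight at least $(1-\eps)\mu_w(G)$ is a
\emph{$(1-\eps)$-MWM}. The \emph{aspect ratio} of $G$ is its largest edge
weight divided by its smallest.

In dynamic matching, edges are inserted and deleted one at a time. The
\emph{explicit} version of the problem asks for a $(1-\eps)$-MWM after each
update, and the \emph{value} version asks only for a number in
$(1\pm\eps)\mu_w(G)$. A \emph{weight reduction} solves either problem for
aspect ratio $\poly(n)$, given an algorithm for small aspect ratio.

The reduction of Gupta and Peng~\cite{GuptaP13} reaches aspect ratio
$\eps^{-O(1/\eps)}$. For explicit matchings, \cite{BernsteinCDLST25} reached
$\otilde(\eps^{-2})$ by combining matchings from overlapping weight
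windows.\footnote{The notations $\otilde$ and $\thetatilde$ suppress
$\poly(\log(1/\eps))$ factors, and never factors that depend on $n$.
Logarithms are binary.}
Chen~\cite{Chen26} then reached $O(\eps^{-1})$ for both versions, and showed
that this is optimal for two natural forms of composition. His reduction
multiplies the update time by $\otilde(1)$ and, in the explicit version, adds
an amortized $\otilde(\eps^{-3})$. It has since been used to reduce weighted
matching in general graphs to unweighted matching in bipartite
graphs~\cite{Chen26b}.

To our knowledge, the proof in~\cite{Chen26} is the only one available. Its
value half is short, and rests on an exchange argument that cuts and
reassigns alternating paths. Its explicit half has four further layers:
\begin{enumerate}
\item a preliminary reduction to aspect ratio $O(\eps^{-5})$
\cite[Theorem~5.9]{BernsteinCDLST25}, which needs the structural lemmas of
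that paper;
\item a transformation that limits the recourse of the given algorithm, that
is, the number of changes to its output
\cite[Theorem~5.22]{BernsteinCDLST25};
\item a dynamic approximate MWM algorithm for graphs of maximum degree two
\cite[Algorithm~2]{BernsteinCDLST25};
\item a lazy propagation scheme, with an analysis showing that recourse does
not cascade through the weight classes~\cite[Sections~4.1 and~4.2]{Chen26}.
\end{enumerate}
Can the full reduction be proved directly, without these layers?

We show that it can. Theorems~\ref{thm:value} and~\ref{thm:explicit} recover
Theorems~3.1 and~4.8 of~\cite{Chen26} with all their guarantees, and the
additive overhead drops to $\otilde(\eps^{-2})$. No earlier result on
matchings is used. Apart from the given algorithm, the only matching
subroutine is the static dynamic program on a path.

\paragraph{Vertex bonuses.}
Assume that all weights lie in a fixed interval $[1,R]$ with $R=\poly(n)$,
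and put $L=\lfloor\log R\rfloor$. We adopt the notation of~\cite{Chen26}.
Class $E_i$ consists of the edges with weight in $[2^i,2^{i+1})$. The
subgraph $G_{[a,b]}$ keeps every vertex and the classes $a,\dots,b$, and
$G_{\le i}=G_{[0,i]}$. The \emph{local marginal} of class $i$ is
\[
 \Delta_i^{(h)}\defeq\mu_w(G_{[i-h,i]})-\mu_w(G_{[i-h,i-1]}).
\]
Chen's central idea is that this is close to the \emph{global marginal}
$\Delta_i^{(i)}=\mu_w(G_{\le i})-\mu_w(G_{\le i-1})$. We derive this fact
from a statement about a single vertex. The \emph{bonus} of a vertex $v$ in
a graph $F$ is
\[
 p_F(v)\defeq\mu_w(F)-\mu_w(F-v)\ge0.
\]

\begin{lemma}[Bonus Stability]\label{lem:bonus}
Let $t\ge0$, and let $F'$ be obtained from $F$ by removing all edges of
weight less than $t$. Then $|p_F(v)-p_{F'}(v)|\le t$ for every vertex $v$.
\end{lemma}

The proof is an induction on the standard recursion for bonuses, which is
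known from the study of matchings with random weights
(see~\cite{AldousS04} and~\cite[Section~2.3]{LamS25}).
Let $\tau_i$ be the minimum size of a vertex cover of $E_i$. Deleting such a
cover one vertex at a time gives the next lemma. Up to a factor of two, it
is~\cite[Lemma~1.1]{Chen26}.

\begin{lemma}[Local Marginals]\label{lem:marginal}
For every graph $G$ and all integers $i,h\ge0$, we have
$|\Delta_i^{(h)}-\Delta_i^{(i)}|\le2^{i-h+1}\tau_i$.
\end{lemma}

\paragraph{Value and matching composition.}
We use the two compositions introduced in~\cite{Chen26}. To estimate
$\mu_w(G)$, add up the local marginals. To construct a matching, take a
matching $N_i$ from each window $G_{[i-h,i]}$ and merge them from light to
heavy, letting $P_i$ be an MWM of $P_{i-1}\cup N_i$. The second composition
needs no exchange lemma of its own: it is enough to apply
Lemma~\ref{lem:marginal} to the graph $P_{i-1}\cup N_i$.

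\paragraph{Suffix rebuilds.}
The main saving is in making this chain of merges dynamic. An exact merge
takes $O(|N_i|)$ time, however large $P_{i-1}$ is, and can be undone equally
fast. So redoing levels $k,\dots,L$ costs only the total size of their
matchings. We leave the chain alone until the updates it has missed become
too heavy. An averaging argument then finds a level $k$ whose missed updates
pay for redoing every level from $k$ upward. No individual change is ever
propagated, so recourse does not enter the analysis.

Lazy rebuilding of matchings appears already in~\cite{GuptaP13}. The pattern
of watching one global invariant and then rebuilding a range of levels that
can pay for itself comes from dynamic set
cover~\cite{AbboudAGPS19,BhattacharyaHN19,BhattacharyaHNW21}; our loop is
closest to that of~\cite{BhattacharyaHNW21}. Our contribution here is the
observation that Chen's chain fits this pattern.

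\paragraph{Applications.}
Our theorems can be substituted for the original ones
in~\cite{Chen26,Chen26b}. The resulting bounds are unchanged, since other
terms in them dominate the additive overhead.

\paragraph{Conventions.}
As in~\cite{BernsteinCDLST25}, we use a word RAM with $\Theta(\log n)$-bit
words. Weights are added and compared in constant time, and the highest set
bit of a word can be found in constant time~\cite{FredmanW93}. Arrays are
initialized lazily, and an update refers to its edge by a pointer. An
explicit algorithm reports the changes to its matching within its update
time, so the matching is available as a list of known length. As
in~\cite{Chen26}, bounds on initialization time are assumed superadditive in
the number of edges.

\section{Value and Matching Composition}\label{sec:composition}

We begin with the two lemmas from the introduction and then derive the
composition lemmas. Graphs in this section may have parallel edges. Classes
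outside $0,\dots,L$ are empty, and sums over $i$ run from $0$ to $L$ unless
indicated otherwise.

\begin{proof}[Proof of Lemma~\ref{lem:bonus}]
We use induction on the number of vertices. A matching either avoids $v$ or
uses one edge $e=uv$. The best weight is $\mu_w(F-v)$ in the first case and
$w(e)+\mu_w(F-v-u)$ in the second. Subtracting $\mu_w(F-v)$ gives
\[
 p_F(v)=\max\bigl(\{0\}\cup\{w(e)-p_{F-v}(u):e=uv\in F\}\bigr).
\]
Compare this with the same formula for $F'$. An edge present in both graphs
gives two terms that differ by at most $t$, by the induction hypothesis for
$F-v$. An edge present only in $F$ gives a term of value at most $w(e)<t$,
which exceeds the term $0$ by at most $t$. Hence the two maxima differ by at
most $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marginal}]
Take $t=2^{i-h}$. For any graph $F$, let $\ell(F)=\mu_w(F)-\mu_w(F')$ be the
loss from removing its edges of weight less than $t$. Since
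$\ell(F)-\ell(F-v)=p_F(v)-p_{F'}(v)$, Lemma~\ref{lem:bonus} says that
deleting a vertex changes $\ell$ by at most $t$. The graphs $G_{\le i}$ and
$G_{\le i-1}$ become equal once a minimum vertex cover of $E_i$ is deleted
from each. Therefore
\[
 |\Delta_i^{(i)}-\Delta_i^{(h)}|
 =|\ell(G_{\le i})-\ell(G_{\le i-1})|\le2t\tau_i.\qedhere
\]
\end{proof}

\subsection{Value Composition}

The errors of the different classes are summed by the usual comparison with
a greedy matching.

\begin{lemma}\label{lem:sums}
For every integer $h\ge0$,
\[
 \sum_i2^i\tau_i\le4\mu_w(G)
 \qquad\text{and}\qquad
 \sum_i\mu_w(G_{[i-h,i]})\le8(h+1)\mu_w(G).
\]
\end{lemma}

\begin{proof}
Build a matching $Q$ greedily, from the heaviest edge to the lightest. The
endpoints of the edges of $Q$ of weight at least $2^i$ cover $E_i$. Thus
\[
 \sum_i2^i\tau_i\le2\sum_{e\in Q}\ \sum_{i:\,2^i\le w(e)}2^i
 \le4w(Q)\le4\mu_w(G).
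\]
A matching has at most $\tau_j$ edges in $E_j$, so class $j$ contributes at
most $2^{j+1}\tau_j$ to the optimum of a window. It lies in at most $h+1$
windows, which gives the second bound.
\end{proof}

\begin{lemma}[Value Composition]\label{lem:value}
For every integer $h\ge0$,
\begin{equation}\label{eq:value}
 \Bigl|\sum_i\Delta_i^{(h)}-\mu_w(G)\Bigr|\le8\cdot2^{-h}\mu_w(G).
\end{equation}
Replacing the two optima in every $\Delta_i^{(h)}$ by
$(1\pm\rho)$-approximations changes the sum by at most
$16(h+1)\rho\,\mu_w(G)$.
\end{lemma}

\begin{proof}
The global marginals sum to $\mu_w(G)$, so \eqref{eq:value} follows from
Lemma~\ref{lem:marginal} and the first bound of Lemma~\ref{lem:sums}. The
replacement changes the $i$th term by at most $2\rho\mu_w(G_{[i-h,i]})$, and
the second bound of Lemma~\ref{lem:sums} controls the total.
\end{proof}

\subsection{Matching Composition}

We allow arbitrary matchings in the windows, since in
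Section~\ref{sec:explicit} they will be out of date.

\begin{lemma}[Matching Composition]\label{lem:matching}
For $0\le i\le L$, let $N_i$ be a matching in $G_{[i-h,i]}$, with
\emph{deficit} $d_i=\mu_w(G_{[i-h,i]})-w(N_i)$. Let $P_{-1}=\varnothing$,
and let $P_i$ be an MWM of $P_{i-1}\cup N_i$. Then
\[
 w(P_L)\ge(1-16\cdot2^{-h})\mu_w(G)-\sum_id_i.
\]
\end{lemma}

\begin{proof}
The graph $H=P_{i-1}\cup N_i$ lies in $G_{\le i}$, so its $i$th class has a
vertex cover of size at most $\tau_i$. Also $P_{i-1}\subseteq H_{\le i-1}$.
Lemma~\ref{lem:marginal}, applied to $H$, gives
\begin{align*}
 w(P_i)-w(P_{i-1})
 &\ge\mu_w(H_{\le i})-\mu_w(H_{\le i-1})\\
 &\ge\mu_w(H_{[i-h,i]})-\mu_w(H_{[i-h,i-1]})-2^{i-h+1}\tau_i\\
 &\ge w(N_i)-\mu_w(G_{[i-h,i-1]})-2^{i-h+1}\tau_i\\
 &=\Delta_i^{(h)}-d_i-2^{i-h+1}\tau_i.
\end{align*}
Sum over $i$, and use \eqref{eq:value} and Lemma~\ref{lem:sums}.
\end{proof}

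\section{Dynamic Reduction for MWM Weight}\label{sec:value}

For the rest of the paper, fix $0<\eps\le1/2$ and a family $\mathcal G$ of
graphs that is closed under subgraphs. An \emph{instance} is a dynamic graph
that stays in $\mathcal G$ and has at most $n$ vertices and $m$ edges. Set
\[
 h=\lceil\log(32/\eps)\rceil,\qquad \rho=\frac{\eps}{32(h+1)}.
\]
Each window $G_{[i-h,i]}$ or $G_{[i-h,i-1]}$ of an instance is again an
instance, with aspect ratio below $2^{h+1}\le128/\eps$. The step from value
composition to a dynamic algorithm is the same as in~\cite{Chen26}.

\begin{theorem}\label{thm:value}
Assume that for all $0<\delta\le1/2$, a $(1\pm\delta)$-approximation of
$\mu_w$ can be maintained on instances of aspect ratio at most $r$, with
initialization time $\I(n,m,r,\delta)$ and update time $\U(n,m,r,\delta)$.
Then a $(1\pm\eps)$-approximation of $\mu_w$ can be maintained on instances
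of aspect ratio $\poly(n)$, with initialization time
\[
 \otilde\bigl(\I(n,\otilde(m),O(\eps^{-1}),\thetatilde(\eps))+m\bigr)
\]
and update time
\[
 \otilde\bigl(\U(n,m,O(\eps^{-1}),\thetatilde(\eps))\bigr).
\]
If the given algorithm is deterministic, has worst-case update time, or is
incremental (insertions only) or decremental (deletions only), then the same
holds for the new one.
\end{theorem}

\begin{proof}
Run the given algorithm with accuracy $\rho$ on each $G_{[i-h,i]}$ and each
$G_{[i-h,i-1]}$. Output the sum of the estimates of the first kind minus the
sum of those of the second kind. By Lemma~\ref{lem:value}, the error is at
most $(\eps/4+\eps/2)\mu_w(G)$.

An edge lies in at most $2h+1$ of these graphs. We forward its update to
them and correct the output by the changes in their estimates. Initially the
graphs have at most $(2h+1)m$ edges in total, so superadditivity gives the
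initialization bound. Updates are forwarded unchanged and the remaining work
is deterministic and $O(h)$ per update, which proves the last claim.
\end{proof}

\section{Dynamic Reduction for Explicit Matchings}\label{sec:explicit}

Now suppose that the given algorithm maintains a matching. We run it on each
window $G_{[i-h,i]}$ with accuracy $\rho$ and call its current output $M_i$.
Section~\ref{sec:algorithm} describes how these matchings are combined,
Section~\ref{sec:analysis} gives the analysis, and
Section~\ref{sec:together} states the resulting theorem.

\subsection{Composition by Suffix Rebuilds}\label{sec:algorithm}

The only subroutine is a static merge.

\begin{lemma}\label{lem:merge}
Let $P$ be a matching stored with a pointer from each matched vertex to its
edge. Given a nonempty matching $N$, one can turn $P$ into an MWM of
$P\cup N$ in $O(|N|)$ time. With a log of the changes, one can later undo
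this in $O(|N|)$ time.
\end{lemma}

\begin{proof}
At most $2|N|$ edges of $P$ touch an edge of $N$. The others are isolated in
$P\cup N$ and stay in $P$. What remains is a disjoint union of paths and
cycles with at most $3|N|$ edges. On a path $e_1,e_2,\dots$, the optimum
$f_s$ of the first $s$ edges satisfies $f_s=\max\{f_{s-1},f_{s-2}+w(e_s)\}$
with $f_{-1}=f_0=0$, so an MWM is found in linear time. A cycle reduces to
two paths, according to whether one fixed edge is used.
\end{proof}

We regard each insertion as creating a new edge, even if its endpoints have
been joined before. Every level $0\le i\le L$ stores
\begin{itemize}
\item a \emph{snapshot} $N_i$, which is a copy of $M_i$ taken at some
earlier time, and
\item the set $X_i$ of \emph{pending} edges, namely the edges of class $i$
inserted or deleted since that time.
\end{itemize}
We also store one matching $P$, obtained by merging $N_0,\dots,N_L$ in this
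order into the empty matching, and the log of each merge. Thus $P$ is the
last matching $P_L$ of a chain as in Lemma~\ref{lem:matching}, and undoing
the merges of levels $L,\dots,k$ restores $P_{k-1}$.

A deleted edge is only marked as deleted. It stays in the snapshots, the
logs and $P$ until a rebuild discards it. The output is $P\cap G$, the set
of unmarked edges of $P$.

Let $c_i=|M_i|+|N_i|$, which measures the cost of redoing level $i$, and set
\[
 K=\bigl\lceil2^{h+8}(h+2)^2/\eps\bigr\rceil
  =O\bigl(\eps^{-2}\log^2(1/\eps)\bigr).
\]
After every update, Algorithm~\ref{alg:suffix} restores the invariant
\begin{equation}\label{eq:invariant}
 K\sum_i2^i|X_i|\le2\sum_i2^ic_i.
\end{equation}

\begin{algorithm}[H]
\caption{Matching Composition by Suffix Rebuilds}
\label{alg:suffix}
\begin{algorithmic}[1]
\State Start the given algorithm on every window $G_{[i-h,i]}$
\State Let $P$ and all $N_i$, $X_i$ and logs be empty, and call
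  \textsc{Rebuild}$(0)$
\Procedure{Rebuild}{$k$}
  \State Undo the merges of levels $L,L-1,\dots,k$
  \For{$i=k,\dots,L$}
    \State $N_i\gets M_i$ and $X_i\gets\varnothing$
    \State Merge $N_i$ into $P$ by Lemma~\ref{lem:merge}, and keep the log
  \EndFor
\EndProcedure
\Procedure{Update}{$e$}
  \State Forward the update to the windows whose range contains $w(e)$
  \State Add $e$ to $X_j$, where $j$ is its class, and mark $e$ if it was
    deleted
  \While{\eqref{eq:invariant} fails}
    \State Let $k$ be the largest level with $K|X_k|>\sum_{i\ge k}c_i$
    \State \textsc{Rebuild}$(k)$
  \EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Suffix Rebuilds}\label{sec:analysis}

When \eqref{eq:invariant} holds, the output is good. When it fails, some
rebuild pays for itself. We prove these two facts in turn.

\paragraph{Approximation ratio.}
The snapshots date from different times, but all of them live in the current
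graph together with the pending edges. We apply matching composition there.

\begin{lemma}\label{lem:approximation}
After initialization and after each update, $P\cap G$ is a $(1-\eps)$-MWM
of $G$.
\end{lemma}

\begin{proof}
Invariant \eqref{eq:invariant} holds at these times. Let $X=\bigcup_iX_i$
and $G^+=G\cup X$. The graph $G^+$ is used only in this proof; it may have
parallel edges and need not belong to $\mathcal G$. Write
$\mu^+=\mu_w(G^+)\ge\mu_w(G)$ and $W_i=G^+_{[i-h,i]}$. By
Lemma~\ref{lem:sums},
\begin{equation}\label{eq:windows}
 \sum_i\mu_w(W_i)\le8(h+1)\mu^+.
\end{equation}

Let $F_i$ be the window $G_{[i-h,i]}$ as it was when the snapshot $N_i$ was
taken, so $N_i$ is a $(1-\rho)$-MWM of $F_i$. A rebuild that empties some
$X_j$ with $j\le i$ also retakes $N_i$. Hence every edge of this window that
was updated after the snapshot is still pending, and
\[
 W_i\setminus X\subseteq F_i\subseteq W_i.
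\]
It follows that $N_i$ is a matching in $W_i$ whose deficit there is at most
$\rho\mu_w(W_i)+w(X\cap W_i)$. By \eqref{eq:windows} and the choice of
$\rho$, the deficits sum to at most $\frac\eps4\mu^++(h+1)w(X)$. Now apply
Lemma~\ref{lem:matching} to $G^+$. Since $16\cdot2^{-h}\le\eps/2$ and
$P\setminus G\subseteq X$, we obtain
\begin{equation}\label{eq:output}
 w(P\cap G)\ge w(P)-w(X)\ge\Bigl(1-\frac{3\eps}4\Bigr)\mu^+-(h+2)w(X).
\end{equation}

It remains to bound $w(X)$. Both $M_i$ and $N_i$ are matchings in $W_i$,
where every edge weighs at least $2^{i-h}$. So
$2^ic_i\le2^{h+1}\mu_w(W_i)$. By \eqref{eq:invariant} and
\eqref{eq:windows},
\[
 w(X)\le2\sum_i2^i|X_i|
 \le\frac4K\sum_i2^ic_i
 \le\frac{2^{h+6}(h+1)}K\,\mu^+
 \le\frac{\eps}{4(h+2)}\,\mu^+.
\]
Substituting in \eqref{eq:output} gives
$w(P\cap G)\ge(1-\eps)\mu^+\ge(1-\eps)\mu_w(G)$.
\end{proof}

\paragraph{Update time.}
Each rebuild is charged to the pending edges that it clears.

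\begin{lemma}\label{lem:time}
Whenever \eqref{eq:invariant} fails, the level $k$ in
Algorithm~\ref{alg:suffix} exists. Excluding the time spent in the given
algorithm, initialization takes $\otilde(m)$ time and the first $T$ updates
take $\otilde(T\eps^{-2})$ time, for every $T$.
\end{lemma}

\begin{proof}
If no level $k$ qualifies, then
\[
 K\sum_k2^k|X_k|\le\sum_k2^k\sum_{i\ge k}c_i
 =\sum_ic_i\sum_{k\le i}2^k\le2\sum_i2^ic_i,
\]
which is \eqref{eq:invariant}. This proves the first claim.

A level with $c_i+|X_i|=0$ cannot be chosen as $k$ and has nothing to undo
or merge, so we skip it. We record the other levels in a bit vector. It
occupies $O(1)$ words because $L=O(\log n)$, so these levels can be listed
from the top down in constant time each. We scan them in this order with a
running sum of the $c_i$, stop at $k$, and rebuild the levels visited. By
Lemma~\ref{lem:merge} and the choice of $k$, the scan and the rebuild
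together take time
\[
 O\Bigl(\sum_{i\ge k}(c_i+|X_i|)\Bigr)=O\Bigl(K\sum_{i\ge k}|X_i|\Bigr).
\]
The rebuild clears $\sum_{i\ge k}|X_i|\ge1$ pending edges, and an update
creates at most one. So the loop terminates, and all its iterations during
the first $T$ updates cost $O(KT)$.

The bit vector and the two sides of \eqref{eq:invariant} are adjusted
whenever some $c_i$ or $|X_i|$ changes. Outside rebuilds, this concerns at
most $h+1$ levels per update. Keeping $P\cap G$ explicitly costs $O(1)$ per
deletion and per change to $P$. Finally, initialization distributes the edges
among the windows and merges matchings of total size at most $(h+1)m$, in
$O(hm)$ time.
\end{proof}

\subsection{The Full Reduction}\label{sec:together}

\begin{theorem}\label{thm:explicit}
Assume that for all $0<\delta\le1/2$, a $(1-\delta)$-MWM can be maintained
explicitly on instances of aspect ratio at most $r$, with initialization
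time $\I(n,m,r,\delta)$ and update time $\U(n,m,r,\delta)$. Then a
$(1-\eps)$-MWM can be maintained explicitly on instances of aspect ratio
$\poly(n)$, with initialization time
\[
 \otilde\bigl(\I(n,\otilde(m),O(\eps^{-1}),\thetatilde(\eps))+m\bigr)
\]
and amortized update time
\[
 \otilde\bigl(\U(n,m,O(\eps^{-1}),\thetatilde(\eps))+\eps^{-2}\bigr).
\]
If the given algorithm is deterministic, incremental or decremental, then so
is the new one.
\end{theorem}

\begin{proof}
Use Algorithm~\ref{alg:suffix}. Lemma~\ref{lem:approximation} gives
correctness, and Lemma~\ref{lem:time} bounds the work outside the given
algorithm. That algorithm runs on windows of aspect ratio at most $128/\eps$
with accuracy $\rho=\thetatilde(\eps)$. An edge lies in at most $h+1$
windows, so each update is forwarded at most $h+1$ times. By
superadditivity, initializing all windows costs at most
$\I(n,(h+1)m,128/\eps,\rho)$. Each window receives a subsequence of the
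original updates, and Algorithm~\ref{alg:suffix} makes no random choices.
This proves the last claim.
\end{proof}

\section*{AI Disclosure}
The proofs and text of this paper were produced by an AI model.

\begin{thebibliography}{BHNW21}

\bibitem[AAG$^+$19]{AbboudAGPS19}
Amir Abboud, Raghavendra Addanki, Fabrizio Grandoni, Debmalya Panigrahi, and
Barna Saha.
\newblock Dynamic set cover: Improved algorithms and lower bounds.
\newblock In \emph{STOC}, 2019. arXiv:1804.03197.

\bibitem[AS04]{AldousS04}
David Aldous and J.~Michael Steele.
\newblock The objective method: Probabilistic combinatorial optimization and
local weak convergence.
\newblock In \emph{Probability on Discrete Structures}, pages 1--72.
Springer, 2004.

\bibitem[BCD$^+$25]{BernsteinCDLST25}
Aaron Bernstein, Jiale Chen, Aditi Dudeja, Zachary Langley, Aaron Sidford,
and Ta-Wei Tu.
\newblock Matching composition and efficient weight reduction in dynamic
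matching.
\newblock In \emph{SODA}, 2025. arXiv:2410.18936.

\bibitem[BHN19]{BhattacharyaHN19}
Sayan Bhattacharya, Monika Henzinger, and Danupon Nanongkai.
\newblock A new deterministic algorithm for dynamic set cover.
\newblock In \emph{FOCS}, 2019. arXiv:1909.11600.

\bibitem[BHNW21]{BhattacharyaHNW21}
Sayan Bhattacharya, Monika Henzinger, Danupon Nanongkai, and Xiaowei Wu.
\newblock Dynamic set cover: Improved amortized and worst-case update time.
\newblock In \emph{SODA}, 2021. arXiv:2002.11171.

\bibitem[Che26a]{Chen26}
Jiale Chen.
\newblock The power of local marginals: An
$O(\varepsilon^{-1})$-aspect-ratio reduction for dynamic weighted matching.
\newblock arXiv:2608.27805, 2026.

\bibitem[Che26b]{Chen26b}
Jiale Chen.
\newblock Faster semi-streaming and dynamic approximate maximum weight
matchings in general graphs: A unified framework.
\newblock arXiv:2611.02105, 2026.

\bibitem[FW93]{FredmanW93}
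Michael~L. Fredman and Dan~E. Willard.
\newblock Surpassing the information theoretic bound with fusion trees.
\newblock \emph{Journal of Computer and System Sciences}, 47(3):424--436,
1993.

\bibitem[GP13]{GuptaP13}
Manoj Gupta and Richard Peng.
\newblock Fully dynamic $(1+\epsilon)$-approximate matchings.
\newblock In \emph{FOCS}, 2013. arXiv:1304.0378.

\bibitem[LS25]{LamS25}
Wai-Kit Lam and Arnab Sen.
\newblock Correlation decay for maximum weight matchings on sparse graphs.
\newblock arXiv:2511.18861, 2025.

\end{thebibliography}

\end{document}
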